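\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}

\DeclareMathOperator{\diam}{diam}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZN}{\mathbb{Z}}
\newcommand{\RN}{\mathbb{R}}
\newcommand{\bcm}{\textsf{bcm}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\MM}{\mathfrak{M}_{\bullet}}
\newcommand{\dP}{d_{\mathfrak{M}}}
\newcommand{\dN}{\check{d}_{\mathfrak{M}}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the Polishness of Gromov--Hausdorff-type topologies
on boundedly-compact metric spaces}
\author{Claude}
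\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Noda introduced two Gromov--Hausdorff-type topologies on the space of rooted
  boundedly-compact metric spaces carrying an additional structure,
  and proved under general conditions that they coincide and are Polish.
  We give a short, self-contained proof of this theorem.
  The topologies are compared by a translation in $\ell^\infty$,
  which shows that the stability assumption of the theorem can be dropped.
  Separability follows by rounding coordinates in $\ell^\infty$,
  and a single gluing lemma takes care of both metrics.
\end{abstract}

\tableofcontents

\section{Introduction}

The \emph{Gromov--Hausdorff metric} \cite{Gromov} compares two compact metric spaces
by placing isometric copies of them in a third.
The spaces met in probability theory are often unbounded,
and they come with a root and further data,
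such as a measure \cite{ADH}, a curve \cite{GM} or the law of a stochastic process \cite{ALW}.
To discuss weak convergence of random objects of this kind one wants a Polish topology,
and preferably one theorem that supplies it for all the usual kinds of data.
Such theorems are due to Khezeli \cite{Khezeli23} and,
with lighter assumptions in the non-compact case, to Noda \cite{Noda}.
The aim of this paper is to simplify the proof of Noda's theorem.

Section~\ref{sec: earlier} describes the theorem and its existing proof,
and Section~\ref{sec: ours} explains what we do differently.

\subsection{The frameworks of Khezeli and Noda} \label{sec: earlier}

\textbf{Khezeli's framework.}
In \cite{Khezeli23}, the possible data on a space $X$ form a space $\tau(X)$,
and $\tau$ is a functor with respect to isometric embeddings.
For compact $X$, continuity conditions on $\tau$ give a complete separable metric
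on the collection of spaces with data.
Non-compact spaces are handled by truncating the data to balls, at the cost of further assumptions.

\textbf{Noda's framework.}
In \cite{Noda}, nothing is truncated.
Two triples $(X,\rho,a)$, with $\rho \in X$ and $a \in \tau(X)$,
are compared by embedding the whole spaces into a common boundedly-compact space.
One may or may not insist that the two roots go to the same point.
This leads to two topologies on the set $\MM(\tau)$ of triples,
the \emph{local GH-type topologies with preserved} and \emph{with non-preserved roots}.
The main theorem \cite[Theorem~6.48]{Noda} says that they coincide and are Polish
whenever $\tau$ is \emph{stably metrizable} and \emph{Polish with preserved roots}.

The proof in \cite{Noda}, which is the only one we know of, has four stages.
An abstract theory of restriction systems is developed and used to metrize the Fell topology
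(Sections~2, 3.1 and A.1 there).
The space of rooted spaces without data is shown to be separable,
by identifying it with the one studied in \cite{Khezeli20} (Section~4).
The two metrics on $\MM(\tau)$ are constructed and studied
with the help of a gluing result from \cite{Khezeli23} (Sections~6.2 and 6.4).
Lastly, the topologies are compared by deforming the ambient metric until the roots meet (Section~6.3).
Stability is the assumption that such deformations have a uniformly small effect on the data.

\subsection{The proof given in the present paper} \label{sec: ours}

Our argument rests on three observations.

\textbf{Translation replaces deformation.}
Suppose that spaces with roots $\rho_n$ converge inside an ambient space $M$.
Embed $M$ into $\ell^\infty$ and apply the maps $x \mapsto x - \rho_n$.
All the roots are now at the origin.
These maps are isometric on the whole of $M$, so no metric has been deformed,
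and the continuity of $\tau$ carries the convergence of the data along.
Stability is therefore not needed.

\textbf{Rounding gives separability.}
Rounding the coordinates of finitely many points of $X \subseteq \ell^\infty$
produces a finite space with rational distances that already sits next to $X$.
No prior theory of the Gromov--Hausdorff topology is required.

\textbf{The two metrics are one construction.}
Preserving the roots amounts to declaring that copies with different roots are infinitely far apart.
One gluing lemma then yields the triangle inequality and the description of convergence
for both metrics at once, and it also yields completeness.
Two elementary lemmas on closed sets take the place of the restriction systems.

The rest of the argument is not new.
The definitions are Noda's, building on Khezeli's.
The use of gluing, the Arzel\`a--Ascoli argument in Theorem~\ref{thm: metric},
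the proof of Theorem~\ref{thm: complete} and the final $G_\delta$ argument
follow \cite[Section~2]{Khezeli23} and \cite[Section~6]{Noda};
we include them in full.
For spaces without data, embeddings into $\ell^\infty$ and approximation by finite spaces are classical
(see \cite[Chapter~11]{HKST} and \cite[Chapter~7]{BBI}).
A fixed universal ambient space is also used by Cakovi\'c, Pasqualetto and Schultz \cite{CPS},
who study metric measure spaces inside the Urysohn space.
Our proofs quote only textbook facts.

\subsection{Organization of the paper and notational conventions}

Section~\ref{sec: Fell} contains the two lemmas on closed sets,
and Section~\ref{sec: structures} collects the definitions.
The proof occupies Section~\ref{sec: main} and ends with the main result, Theorem~\ref{thm: main}.
Appendix~\ref{sec: variants}, which is not needed for that theorem,
records two variants of the translation argument.
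The following conventions are in force throughout.

\begin{enumerate}[label=\textup{(\arabic*)}]
  \item Metric spaces are non-empty, and their metrics are denoted by $d$.
    We write $D(x,r)$ for a closed ball, $A^\eps \coloneqq \{z \mid d(z,A) \leq \eps\}$,
    and $d^H$ for the Hausdorff metric.
    The symbols $\wedge$ and $\vee$ stand for minimum and maximum.
  \item A \emph{\bcm{} space} is a metric space whose closed balls are compact.
    Such a space is complete and separable.
    In any metric space, \bcm{} subspaces are closed, and finite unions of them are \bcm.
  \item A separable metric space $X$ embeds isometrically into $\ell^\infty$,
    with a prescribed point $\rho$ going to $0$.
    Indeed, one can use Fr\'echet's map $x \mapsto (d(x,x_i) - d(\rho,x_i))_{i \geq 1}$,
    where $(x_i)$ is dense in $X$.
\end{enumerate}

\section{The Fell topology} \label{sec: Fell}

Let $M$ be a \bcm{} space.
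The Fell topology on its closed subsets is compact and metrizable,
and $A_n \to A$ in this topology exactly when the following two conditions hold
\cite[Theorems~12.2.1 and 12.2.2]{SW}:
\begin{enumerate}[label=\textup{(PK\arabic*)}, leftmargin=*]
  \item \label{PK1} $d(z,A_n) \to 0$ for every $z \in A$;
  \item \label{PK2} if $n_k \uparrow \infty$, $z_k \in A_{n_k}$ and $z_k \to z$, then $z \in A$.
\end{enumerate}
For non-empty sets lying in a fixed compact set, these conditions amount to $d^H(A_n,A) \to 0$.
Moreover, if isometric embeddings $f_n \colon M \to N$ into a \bcm{} space
converge to $f$ uniformly on bounded sets, then
\begin{equation} \label{eq: images}
  A_n \to A \quad \Longrightarrow \quad f_n(A_n) \to f(A).
\end{equation}
Here \ref{PK1} is clear.
For \ref{PK2}, if $z_k \in A_{n_k}$ and $f_{n_k}(z_k) \to w$, then $(z_k)$ is bounded,
and any cluster point $z$ of it satisfies $z \in A$ and $f(z) = w$.

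For \bcm{} subspaces $A$, $B$ of an arbitrary metric space and points $x \in A$, $y \in B$, set
\[
  d^F\bigl((A,x),(B,y)\bigr)
  \coloneqq
  d(x,y) \vee \int_0^\infty e^{-r} \Bigl( 1 \wedge d^H\bigl(A \cap D(x,r), B \cap D(y,r)\bigr) \Bigr)\, dr.
\]
The integrand is right-continuous, hence measurable,
because a decreasing sequence of non-empty compact sets converges in $d^H$ to its intersection.
The function $d^F$ is symmetric, satisfies the triangle inequality,
and is invariant under isometric embeddings.
For $\eps \in (0,1)$ and $R > 0$,
\begin{equation} \label{eq: close}
  d^F\bigl((A,x),(B,y)\bigr) < \eps e^{-R}
  \quad \Longrightarrow \quad
  A \cap D(x,R) \subseteq B^\eps,
\end{equation}
since otherwise the integrand is at least $\eps e^{-r}$ for all $r \geq R$.

\begin{lem}[Convergence] \label{lem: Fell}
  In a \bcm{} space, $d^F((A_n,x_n),(A,x)) \to 0$ if and only if $x_n \to x$ and $A_n \to A$.
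\end{lem}

\begin{proof}
  If the distances tend to $0$, then $x_n \to x$,
  and \eqref{eq: close}, used in both directions, gives \ref{PK1} and \ref{PK2}.

  Conversely, suppose that $x_n \to x$ and $A_n \to A$.
  Call $r > 0$ \emph{good} if $\{z \in A \mid d(x,z) < r\}$ is dense in $C \coloneqq A \cap D(x,r)$
  (cf.\ \cite[Lemma~3.2]{Khezeli20}).
  Any other $r$ is the minimum of $d(x,\cdot)$ over some member of a fixed countable base of $A$,
  so all but countably many $r$ are good.
  Fix a good $r$ and put $C_n \coloneqq A_n \cap D(x_n,r)$.
  Condition \ref{PK2} passes from $A_n, A$ to $C_n, C$.
  Also $d(z,C_n) \to 0$ for $z \in A$ with $d(x,z) < r$, and hence, by density, for all $z \in C$.
  As the sets $C_n$ lie in one compact set, $d^H(C_n,C) \to 0$.
  Dominated convergence finishes the proof.
\end{proof}

\begin{lem}[Bounded compactness] \label{lem: bcm}
  Let $A_1, A_2, \ldots$ be \bcm{} subspaces of a complete metric space.
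  Suppose that for every bounded set $S$ and every $\eps > 0$ there is a \bcm{} subspace $B$
  with $A_n \cap S \subseteq B^\eps$ for all large $n$.
  Then the closure of $\bigcup_n A_n$ is \bcm.
  This applies, in particular, if $(A_n,x_n)$ is $d^F$-Cauchy for some $x_n \in A_n$.
\end{lem}

\begin{proof}
  For some $m$, the bounded set $S \cap \bigcup_n A_n$ lies within distance $\eps$
  of the \bcm{} space $B \cup A_1 \cup \dots \cup A_m$, and so within distance $\eps$ of a compact set.
  It is therefore totally bounded, and the first claim follows by completeness.
  In the Cauchy case, $(x_n)$ is bounded, so there is an $R$ with $S \subseteq D(x_n,R)$ for all $n$.
  By \eqref{eq: close}, we can take $B = A_m$ with $m$ large.
\end{proof}

\section{Preliminaries on structures} \label{sec: structures}

This section restates the definitions of \cite[Sections~5 and 6]{Noda} that we need.

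\begin{dfn}[Structure]
  A \emph{structure} $\tau$ assigns a metrizable space $\tau(X)$ to each \bcm{} space $X$,
  and a topological embedding $\tau_f \colon \tau(X) \to \tau(Y)$
  to each isometric embedding $f \colon X \to Y$,
  in a way that respects identities and composition.
  It is \emph{separable} if every $\tau(X)$ is.
\end{dfn}

When $A$ is a closed subspace of $M$, we regard $\tau(A)$ as a subspace of $\tau(M)$.
A \emph{triple} $(X,\rho,a)$ consists of a \bcm{} space $X$, a root $\rho \in X$ and an element $a \in \tau(X)$.
It is \emph{isomorphic} to $(Y,\rho',b)$ if some bijective isometry $f \colon X \to Y$
satisfies $f(\rho) = \rho'$ and $\tau_f(a) = b$.
The isomorphism classes form a set $\MM(\tau)$,
since \bcm{} spaces have at most the cardinality of $\RN$.
A \emph{copy} of $\cX \in \MM(\tau)$ in a metric space $W$
is a triple $(A,x,a)$ in the class $\cX$ such that $A$ is a subspace of $W$.
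Thus, copies are the images of a representative of $\cX$ under isometric embeddings into $W$.

\begin{dfn}[Convergence] \label{dfn: convergence}
  We say that $\cX_n \to \cX_\infty$ \emph{with non-preserved roots}
  if there are copies $(A_n,x_n,a_n)$ of $\cX_n$, $n \in \NN \cup \{\infty\}$,
  in a single \bcm{} space $M$ such that
  $A_n \to A_\infty$, $x_n \to x_\infty$, and $a_n \to a_\infty$ in $\tau(M)$.
  If one can also arrange that $x_n = x_\infty$ for all $n$,
  the convergence is \emph{with preserved roots}.
\end{dfn}

\begin{dfn}[Metrization] \leavevmode
  \begin{enumerate}[label=\textup{(\roman*)}, leftmargin=*]
    \item A \emph{space-rooted metrization} of $\tau$ gives, for each \bcm{} space $X$ and $\rho \in X$,
      a metric $d^\tau_{X,\rho}$ inducing the topology of $\tau(X)$,
      such that each $\tau_f$ is distance-preserving from $d^\tau_{X,\rho}$ to $d^\tau_{Y,f(\rho)}$.
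      It is \emph{complete} if all these metrics are.
    \item An \emph{element-rooted metrization} gives, for each \bcm{} space $X$,
      a metric $\check{d}^\tau_X$ inducing the product topology of $\tau(X) \times X$,
      such that each $\tau_f \times f$ is distance-preserving.
  \end{enumerate}
\end{dfn}

A structure is \emph{stably metrizable} if it has an element-rooted metrization
obeying an additional uniform estimate.
That estimate, recalled in Appendix~\ref{sec: variants}, plays no part in our proof.

\begin{dfn}[Continuity]
  A structure $\tau$ is \emph{continuous} if it has the following three properties.
  \begin{enumerate}[label=\textup{(\roman*)}, leftmargin=*]
    \item \emph{Embedding-continuity.}
      If isometric embeddings $f_n \colon X \to Y$ converge to $f$ uniformly on bounded sets,
      then $\tau_{f_n}(a) \to \tau_f(a)$ for every $a \in \tau(X)$.
    \item \emph{Upper semicontinuity.}
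      If non-empty closed sets satisfy $A_n \to A$ in a \bcm{} space $M$,
      and $a_n \in \tau(A_n)$ converge to $a$ in $\tau(M)$, then $a \in \tau(A)$.
    \item \emph{Lower semicontinuity.}
      If $A_n \to A$ as in (ii), then every $a \in \tau(A)$ is the limit in $\tau(M)$
      of elements $a_k \in \tau(A_{n_k})$, for some $n_k \uparrow \infty$.
  \end{enumerate}
\end{dfn}

\begin{dfn}[Polishness with preserved roots] \label{dfn: Polish}
  A structure $\tau$ is \emph{Polish with preserved roots} if there are a structure $\tilde\tau$,
  topological embeddings $\eta_X \colon \tau(X) \to \tilde\tau(X)$
  with $\eta_Y \circ \tau_f = \tilde\tau_f \circ \eta_X$,
  and sets $U_k(X,\rho) \subseteq \tilde\tau(X)$, $k \geq 1$,
  such that, for all $\rho \in X$ and all isometric embeddings $f \colon X \to Y$:
  \begin{enumerate}[label=\textup{(P\arabic*)}, leftmargin=*]
    \item \label{P1} $\tilde\tau$ is separable and continuous, and has a complete space-rooted metrization;
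    \item \label{P2} $U_k(X,\rho)$ is open, and $\tilde\tau_f^{-1}(U_k(Y,f(\rho))) = U_k(X,\rho)$;
    \item \label{P3} $\eta_X(\tau(X)) = \bigcap_{k \geq 1} U_k(X,\rho)$.
  \end{enumerate}
\end{dfn}

\begin{rem}
  The word ``separable'' is missing from \ref{P1} as printed in \cite[Definition~6.45]{Noda},
  although separability is used in the proof there and is checked in the examples.
  It cannot be omitted: consider the constant structure whose value is an uncountable discrete space.
  Without it, our proof still shows that the two topologies coincide and are completely metrizable.
  The identity in \ref{P2} is the pullback-stability of \cite[Definition~5.9]{Noda},
  with a misprint on its right-hand side corrected.
\end{rem}

\section{Main results} \label{sec: main}

\subsection{Metrization of the topologies}

Let $\xi = (A,x,a)$ and $\zeta = (B,y,b)$ be copies in a metric space $W$, and put $M \coloneqq A \cup B$.
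Given a space-rooted or an element-rooted metrization, respectively, define
\begin{align*}
  \Delta(\xi,\zeta)
  &\coloneqq
  \begin{cases}
    d^F\bigl((A,x),(B,y)\bigr) \vee d^\tau_{M,x}(a,b), & x = y,\\
    \infty, & x \neq y,
  \end{cases}\\
  \check\Delta(\xi,\zeta)
  &\coloneqq
  d^F\bigl((A,x),(B,y)\bigr) \vee \check{d}^\tau_M\bigl((a,x),(b,y)\bigr).
\end{align*}
By the definition of a metrization, these values are invariant under isometric embeddings,
and $M$ may be replaced by any larger \bcm{} subspace of $W$.
In particular, $\Delta$ and $\check\Delta$ satisfy the triangle inequality.
For $\cX, \cY \in \MM(\tau)$, set
\[
  \dP(\cX,\cY) \coloneqq \inf \Delta(\xi,\zeta),
  \qquad
  \dN(\cX,\cY) \coloneqq \inf \check\Delta(\xi,\zeta),
\]
where $\xi$ and $\zeta$ range over copies of $\cX$ and $\cY$ in a common metric space.
Both infima are finite, as one sees from copies in $\ell^\infty$ rooted at $0$.
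Since one can always take $W = A \cup B$,
these are precisely the distances of \cite[Definitions~6.16 and 6.23]{Noda}.

\begin{lem}[Gluing] \label{lem: gluing}
  Let $\xi$ be a copy of $\cX$ in $W$, and let $\dP(\cX,\cY) < \eps$.
  Then some metric space $W' \supseteq W$ contains a copy $\zeta$ of $\cY$ with $\Delta(\xi,\zeta) < \eps$.
  The same holds for $\dN$ and $\check\Delta$.
\end{lem}

\begin{proof}
  Choose copies $\xi'$, $\zeta$ of $\cX$, $\cY$ in a metric space $Z$ with $\Delta(\xi',\zeta) < \eps$.
  After renaming the points of $Z$ by means of an isomorphism from $\xi'$ to $\xi = (A,x,a)$,
  we have $\xi' = \xi$ and $W \cap Z = A$.
  The two metrics agree on $A$, and $A$ is closed in both spaces.
  Hence they extend to a metric on $W' \coloneqq W \cup Z$ by the usual formula \cite[Lemma~I.5.24]{BH}
  \[
    d(w,z) \coloneqq \inf_{u \in A} \{ d(w,u) + d(u,z) \},
    \qquad w \in W,\ z \in Z.
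  \]
  This does not change $\Delta(\xi,\zeta)$.
  The argument for $\check\Delta$ is identical.
\end{proof}

The lemma can be applied countably many times in succession.
Completing the union of the resulting increasing sequence of spaces,
we obtain one complete metric space that contains all the copies.

\begin{thm} \label{thm: metric}
  Let $\tau$ be embedding-continuous.
  For any space-rooted metrization, $\dP$ is a metric on $\MM(\tau)$
  which induces convergence with preserved roots.
  For any element-rooted metrization, $\dN$ is a metric
  which induces convergence with non-preserved roots.
\end{thm}

\begin{proof}
  We write the proof for $\dP$; it applies to $\dN$ on replacing $\Delta$ by $\check\Delta$.
  Symmetry is clear.
  For the triangle inequality, take a copy of the middle triple
  and attach the other two to it by Lemma~\ref{lem: gluing}.

  Copies $\xi_n$ as in Definition~\ref{dfn: convergence} satisfy $\Delta(\xi_n,\xi_\infty) \to 0$
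  by Lemma~\ref{lem: Fell}, so that $\dP(\cX_n,\cX_\infty) \to 0$.
  Conversely, suppose that $\dP(\cX_n,\cX_\infty) \to 0$.
  Starting from a copy $\xi_\infty$ of $\cX_\infty$ and gluing repeatedly,
  we find copies $\xi_n = (A_n,x_n,a_n)$ in a complete metric space with
  \[
    \Delta(\xi_n,\xi_\infty) < \dP(\cX_n,\cX_\infty) + 1/n.
  \]
  By Lemma~\ref{lem: bcm}, the closure $M$ of $\bigcup_{n \leq \infty} A_n$ is \bcm.
  By Lemma~\ref{lem: Fell}, the copies converge in $M$ as Definition~\ref{dfn: convergence} requires.
  In the case of $\dP$, the finiteness of $\Delta(\xi_n,\xi_\infty)$ forces $x_n = x_\infty$.

  Finally, let $\dP(\cX,\cY) = 0$, with $\cX = (X,\rho,a)$.
  Applying what we have just proved to the constant sequence $\cX$,
  we obtain a copy $(B,y,b)$ of $\cY$ in a \bcm{} space $M$
  and isometric embeddings $f_n \colon X \to M$ such that
  $f_n(X) \to B$, $f_n(\rho) \to y$ and $\tau_{f_n}(a) \to b$.
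  By the Arzel\`a--Ascoli theorem, a subsequence of $(f_n)$ converges,
  uniformly on bounded sets, to an isometric embedding $f$.
  Then $f(\rho) = y$, while $f(X) = B$ by \eqref{eq: images}
  and $\tau_f(a) = b$ by embedding-continuity.
  Thus $\cX = \cY$.
\end{proof}

The topologies induced by $\dP$ and $\dN$ are the \emph{local GH-type topologies with preserved}
and \emph{with non-preserved roots}.
The theorem shows that they do not depend on the chosen metrizations.

\subsection{Coincidence of the two topologies}

\begin{thm} \label{thm: coincidence}
  If $\tau$ is embedding-continuous and has an element-rooted metrization,
  then the two notions of convergence in Definition~\ref{dfn: convergence} are equivalent.
\end{thm}

\begin{proof}
  Only one implication needs proof.
  Let copies $(A_n,x_n,a_n)$ converge with non-preserved roots in a \bcm{} space $M$,
  which we may take to be a subspace of $\ell^\infty$.
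  Define isometric embeddings of $M$ by
  \[
    g_n(z) \coloneqq z - x_n, \qquad n \in \NN \cup \{\infty\}.
  \]
  Then $g_n(x_n) = 0$ for all $n$, and $g_n \to g_\infty$ uniformly.
  By Lemma~\ref{lem: bcm} with $B = g_\infty(M)$,
  the closure $N$ of $\bigcup_{n \leq \infty} g_n(M)$ is \bcm.
  Regard the $g_n$ as maps into $N$.
  By \eqref{eq: images}, $g_n(A_n) \to g_\infty(A_\infty)$.
  Since $\tau_{g_n} \times g_n$ preserves distances,
  \begin{equation} \label{eq: key}
    \check{d}^\tau_N\bigl( (\tau_{g_n}(a_n), 0), (\tau_{g_n}(a_\infty), g_n(x_\infty)) \bigr)
    =
    \check{d}^\tau_M\bigl( (a_n,x_n), (a_\infty,x_\infty) \bigr)
    \to 0.
  \end{equation}
  By embedding-continuity,
  $(\tau_{g_n}(a_\infty), g_n(x_\infty)) \to (\tau_{g_\infty}(a_\infty), 0)$.
  Hence $\tau_{g_n}(a_n) \to \tau_{g_\infty}(a_\infty)$,
  and the copies $(g_n(A_n), 0, \tau_{g_n}(a_n))$ converge in $N$ with preserved roots.
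\end{proof}

\subsection{Topological properties}

In the next two theorems, $\tau$ is embedding-continuous and a space-rooted metrization is fixed.

\begin{thm}[Completeness] \label{thm: complete}
  If $\tau$ is upper semicontinuous and the metrization is complete, then $\dP$ is complete.
\end{thm}

\begin{proof}
  It is enough to extract a convergent subsequence from a sequence with $\dP(\cX_n,\cX_{n+1}) < 2^{-n}$.
  Gluing repeatedly, we find copies $\xi_n = (A_n,\rho,a_n)$ in a complete metric space,
  with a common root $\rho$, such that $\Delta(\xi_n,\xi_{n+1}) < 2^{-n}$.
  By Lemma~\ref{lem: bcm}, the closure $M$ of $\bigcup_n A_n$ is \bcm.
  The sequence $(a_n)$ is Cauchy for $d^\tau_{M,\rho}$, and so has a limit $a \in \tau(M)$.
  By compactness of the Fell topology, a subsequence of $(A_n)$ converges to a closed set $A$,
  and $\rho \in A$ by \ref{PK2}.
  Upper semicontinuity gives $a \in \tau(A)$.
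  By Theorem~\ref{thm: metric}, the corresponding subsequence of $(\cX_n)$ converges to $(A,\rho,a)$.
\end{proof}

\begin{thm}[Separability] \label{thm: separable}
  If $\tau$ is separable and lower semicontinuous, then $(\MM(\tau),\dP)$ is separable.
\end{thm}

\begin{proof}
  Given $\cX \in \MM(\tau)$, take a copy $(X,0,a)$ in $\ell^\infty$
  and a dense sequence $(x_i)$ in $X$ with $x_1 = 0$.
  With integer parts taken coordinatewise, put
  \[
    F_n \coloneqq \{ n^{-1} \lfloor n x_i \rfloor \mid 1 \leq i \leq n \}.
  \]
  Then $0 \in F_n \subseteq X^{1/n}$.
  All distances in $F_n$ lie in $n^{-1}\ZN$, because a bounded set of integers has an integer supremum.
  By Lemma~\ref{lem: bcm}, the closure of $X \cup \bigcup_n F_n$ is \bcm,
  and $F_n \to X$ in it by \ref{PK1} and \ref{PK2}.
  Lower semicontinuity provides $a_k \in \tau(F_{n_k})$ converging to $a$,
  so that $(F_{n_k},0,a_k) \to \cX$ by Theorem~\ref{thm: metric}.

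  Thus the triples $(F,o,b)$ with $F$ finite and with rational distances are dense.
  Up to isometry, there are countably many such pairs $(F,o)$.
  For each of them, the triples $(F,o,b)$ form a separable set,
  being the image of $(\tau(F), d^\tau_{F,o})$ under a $1$-Lipschitz map.
\end{proof}

We now arrive at the main theorem.
A stably metrizable structure has an element-rooted metrization by definition,
so the statement contains \cite[Theorem~6.48]{Noda}.

\begin{thm} \label{thm: main}
  Let $\tau$ be a structure that has an element-rooted metrization and is Polish with preserved roots.
  Then the local GH-type topologies on $\MM(\tau)$ with preserved and with non-preserved roots
  are the same topology, and this topology is Polish.
\end{thm}

\begin{proof}
  Take $\tilde\tau$, $\eta$ and $U_k$ from Definition~\ref{dfn: Polish},
  and identify $\tau(X)$ with its image under $\eta_X$.
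  Then $\tau$ inherits embedding-continuity and a space-rooted metrization from $\tilde\tau$.
  By Theorems~\ref{thm: metric} and \ref{thm: coincidence},
  the two topologies are metrizable and have the same convergent sequences, so they are equal.

  With the inherited metrization, $\MM(\tau)$ is a metric subspace of $\MM(\tilde\tau)$,
  which is complete and separable by \ref{P1} and Theorems~\ref{thm: complete} and \ref{thm: separable}.
  By \ref{P2}, the sets
  \[
    \mathfrak{U}_k \coloneqq \{ (X,\rho,a) \in \MM(\tilde\tau) \mid a \in U_k(X,\rho) \}
  \]
  are well defined, and by \ref{P3} their intersection is $\MM(\tau)$.
  We check that each is open.
  Let $\cX_n \to \cX_\infty \in \mathfrak{U}_k$,
  and take copies $(A_n,\rho,a_n)$ converging with preserved roots in a \bcm{} space $M$.
  By \ref{P2}, $a_\infty$ lies in the open set $U_k(M,\rho)$.
  Hence, for large $n$,
  \[
    a_n \in U_k(M,\rho) \cap \tilde\tau(A_n) = U_k(A_n,\rho),
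  \]
  that is, $\cX_n \in \mathfrak{U}_k$.
  So $\MM(\tau)$ is a $G_\delta$ subset of a Polish space,
  and is Polish by Alexandrov's theorem \cite[Theorem~3.11]{Kechris}.
\end{proof}

\appendix

\section{Two variants of the translation argument} \label{sec: variants}

The first variant shows that even the element-rooted metrization is needed only to define $\dN$.

\begin{prop}
  The conclusion of Theorem~\ref{thm: coincidence} holds
  for every embedding-continuous structure that has a space-rooted metrization.
  In particular, if $\tau$ is Polish with preserved roots,
  then both notions of convergence are that of one Polish topology.
\end{prop}

\begin{proof}
  In the notation of the proof of Theorem~\ref{thm: coincidence},
  put $K \coloneqq \{x_n \mid n \leq \infty\}$, $c \coloneqq 1 + \diam K$ and $h(z) \coloneqq c + d(z,K)$.
  Equip $\ell^\infty \times \RN$ with the maximum norm, and redefine
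  \[
    g_n(z) \coloneqq (z - x_n, h(z)).
  \]
  These maps are isometric because $h$ is $1$-Lipschitz.
  They converge uniformly to $g_\infty$, and $g_n(x_n) = (0,c)$ for every $n$.
  Since $\|z - x_n\| \leq h(z)$, the norm $\|g_n(z)\| = h(z)$ does not depend on $n$.
  We may therefore adjoin to $M$ a point $*$ at distance $h(z)$ from each $z \in M$,
  and extend every $g_n$ isometrically by sending $*$ to the origin $o$.
  The earlier proof now applies to $M \cup \{*\}$, with \eqref{eq: key} replaced by
  \[
    d^\tau_{N,o}\bigl( \tau_{g_n}(a_n), \tau_{g_n}(a_\infty) \bigr)
    = d^\tau_{M \cup \{*\}, *}(a_n,a_\infty) \to 0.
  \]
  It gives copies converging with the common root $(0,c)$.
  The last assertion follows because the proof of Polishness in Theorem~\ref{thm: main}
  does not use an element-rooted metrization.
\end{proof}

The second variant recovers the quantitative comparison in \cite[Theorem~6.29]{Noda}.
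An element-rooted metrization is \emph{stable} if there is a function
$\Theta \colon [0,\infty) \to [0,\infty)$, with $\lim_{\eps \to 0} \Theta(\eps) = \Theta(0) = 0$,
that has the following property.
Whenever two triples are re-embedded so that each distance
from a point of the first to a point of the second grows by at most $\eps$,
the $\check{d}^\tau$-term in $\check\Delta$ grows by at most $\Theta(\eps)$.

\begin{prop}
  Let $\tau$ be embedding-continuous with a stable element-rooted metrization,
  and define $\dP$ using $d^\tau_{X,\rho}(a,b) \coloneqq \check{d}^\tau_X((a,\rho),(b,\rho))$.
  Then $\dN \leq \dP \leq 2\dN + \Theta(2\dN)$.
\end{prop}

\begin{proof}
  The first inequality holds because $\check\Delta \leq \Delta$.
  For the second, we may assume that $t \coloneqq \dN(\cX,\cY) > 0$.
  Given $s \in (t,2t)$, take copies $(A,x,a)$ and $(B,y,b)$ in $\ell^\infty$ with $\check\Delta < s$,
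  and translate the second by $x - y$, a vector of norm less than $s$.
  The roots now agree.
  The $d^F$-term has grown by at most $s$, and the $\check{d}^\tau$-term by at most $\Theta(2t)$.
  Hence $\dP(\cX,\cY) \leq 2s + \Theta(2t)$, and we let $s \downarrow t$.
\end{proof}

\end{document}
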